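\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\dot{W}^{1,p}(H)}
\newcommand{\Hn}{\mathcal{H}^{n-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of qualitative stability for trace Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Neumayer's qualitative stability theorem for the trace Sobolev inequalities of Carlen \& Loss and Maggi \& Neumayer, for all $p\in(1,n)$ and all values of the trace constraint. After adding suitable multiples of the two constraints, the energy is bounded below by a strictly concave power of the mass. Compactness then follows from a single truncation, without the concentration-compactness lemmas.
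\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $p\in(1,n)$, and write $H=\{x\in\R^n:x_1>0\}$, $p^*=\frac{np}{n-p}$ and $p^\sharp=\frac{(n-1)p}{n-p}$. For $u\in\W$ we define the energy, mass and boundary mass
\[
E(u)=\int_H|\nabla u|^p\,dx,\qquad M(u)=\int_H|u|^{p^*}\,dx,\qquad B(u)=\int_{\partial H}|u|^{p^\sharp}\,d\Hn .
\]
This note concerns the doubly constrained problem
\begin{equation}\label{eq:problem}
\Phi_H(T)^p=\inf_{u\in\A_T}E(u),\qquad \A_T=\{u\in\W: M(u)=1,\ B(u)=T^{p^\sharp}\}.
\end{equation}
It amounts to the sharp Sobolev inequality when $T=0$, and to the sharp trace inequality of \cite{Escobar,Nazaret} at one value $T=T_E>0$. For every $T>0$, the set $\M_T$ of minimizers was determined by Carlen \& Loss \cite{CL} when $p=2$ and by Maggi \& Neumayer \cite{MN} in general. Stability asks whether the deficit controls the distance to $\M_T$, where these are defined for $u\in\A_T$ by
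\[
\delta_T(u)=E(u)-\Phi_H(T)^p,\qquad d_T(u)=\inf_{v\in\M_T}\|\nabla(u-v)\|_{L^p(H)}.
\]
Neumayer \cite[Theorem 1.1]{Neu} answered the qualitative form of this question. Our purpose is to give a simpler proof of that result.

\begin{theorem}\label{thm:main}
Let $n\ge 2$, $p\in(1,n)$ and $T>0$. Every sequence $\{u_k\}\subset\A_T$ with $\delta_T(u_k)\to0$ satisfies $d_T(u_k)\to0$.
\end{theorem}

For $p=2$, Theorem~\ref{thm:main} is what turns the local estimate of Fan, Li \& Zhang \cite{FLZ} into a global quantitative one; see \cite[Corollary 1.2]{Neu}. Sharp quantitative results are known for the Sobolev inequality \cite{BE,FZ} and for the trace inequality \cite{Ho,MZZ}.

The difficulty is that a minimizing sequence might break into pieces whose normalized traces are unrelated to $T$. In \cite{Neu} this is excluded by a strict binding inequality for $\Phi_H$, proved by building a two-bubble competitor and studying its Brenier map through cyclical monotonicity. The binding inequality is then applied several times within the concentration-compactness method of Lions \cite{Lions}.

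We avoid comparing different values of $\Phi_H$. Our main tool is a single inequality, valid whatever the trace, which is sharp on $\A_T$.

\begin{theorem}\label{thm:concave}
For each $T>0$ there are constants $\lambda,c>0$ and $\sigma\in\R$ such that the functional $F=E+\lambda M+\sigma B$ satisfies
\begin{align}
F(u)&\ge c\,M(u)^{1-1/n} &&\text{for all }u\in\W,\label{eq:concave}\\
F(u)&=c+\delta_T(u) &&\text{for all }u\in\A_T.\label{eq:sharp}
\end{align}
\end{theorem}

Theorem~\ref{thm:concave} follows by applying Young's inequality to the mass transportation inequality of \cite{MN}, which also underlies \cite{Neu}. Since $F$ is additive over disjointly supported pieces and $\theta\mapsto\theta^{1-1/n}$ is strictly concave, splitting the mass has a definite cost, no matter how the trace is shared. In particular, the binding inequality of \cite{Neu} follows at once, with an explicit gap (Remark~\ref{rem:binding}).

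To deduce Theorem~\ref{thm:main} we follow the scheme of Lieb \cite{Lieb} and Brezis \& Lieb \cite{BL}: find a nonzero weak limit $u$, split it off, and use concavity. Two elementary lemmas make this possible.

The first is a refined trace inequality, in the spirit of \cite{GMO,PP} and proved by Hedberg's device \cite{Hedberg} of optimizing a radius pointwise. It yields a nonzero weak limit after dilations and horizontal translations, a property of the trace embedding that is known \cite[Section 2.3]{Tintarev}. Because we locate the limit using the trace rather than the mass, escape away from $\partial H$ needs no separate discussion.

The second lemma deals with the fact that, for $p\ne2$, weak convergence does not split $E(u_k)$ into $E(u)+E(u_k-u)+o(1)$. We instead cut $|u_k|$ along the graph of $2|u|$, which splits $E$, $M$ and $B$ simultaneously. Related truncations are classical in proofs of pointwise convergence of gradients \cite{BM} and in the decomposition lemma of \cite{FMP}. For the Sobolev inequality on $\R^n$, a different simplification of Lions' method, based on cutoff functions, was given by Dietze \& Nam \cite{DN}.

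\section{Preliminaries}

We write $p'=p/(p-1)$, and note that
\[
p^\sharp=p^*\Big(1-\frac1n\Big),\qquad p^\sharp-1=\frac{p^*}{p'},\qquad p^\sharp-p=\frac{p(p-1)}{n-p}>0 .
\]
The space $\W$ consists of the functions $u\in L^1_{\rm loc}(H)$ such that $\nabla u\in L^p(H;\R^n)$ and $\{|u|>t\}$ has finite measure for all $t>0$. Its norm is $\|\nabla u\|_{L^p(H)}$, and we do not distinguish $u$ from its trace.

The following facts are standard. The space $\W$ is reflexive, contains $C^1_c(\overline H)$ as a dense subspace, and embeds continuously in $L^{p^*}(H)$ and $L^{p^\sharp}(\partial H)$. By Rellich's theorem and compactness of the trace on half-balls, a bounded sequence has a subsequence that converges to some $u\in\W$ weakly, a.e.\ in $H$, and $\Hn$-a.e.\ on $\partial H$. Taking positive parts preserves $\W$ and commutes with the trace; moreover $\nabla u_+=\chi_{\{u>0\}}\nabla u$, and $\nabla u=0$ a.e.\ on $\{u=0\}$. In particular $u$ and $|u|$ have the same $E$, $M$ and $B$.

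Beyond these facts, we use only the two results of \cite{MN} recalled below.

\subsection{Minimizers for $\Phi_H(T)$}\label{ssec:min}

For $x\in\partial H$ and $r>0$, let
\[
u_{x,r}(y)=r^{(n-p)/p}\,u(x+ry),\qquad y\in H .
\]
The map $u\mapsto u_{x,r}$ is a linear bijection of $\W$ that preserves $E$, $M$ and $B$. It therefore preserves $\A_T$, $\M_T$, $\delta_T$ and $d_T$.

By \cite[Theorem 1.1]{MN}, for each $T>0$ the minimizers of \eqref{eq:problem} are the functions $\pm(U_T)_{x,r}$, where
\begin{equation}\label{eq:UT}
U_T(x)=a\,\big(\kappa+|x-se_1|^{p'}\big)^{(p-n)/p}.
\end{equation}
Here $a>0$, $s\in\R$ and $\kappa\in\{1,0,-1\}$ depend on $n,p,T$, and $\kappa+|x-se_1|^{p'}>0$ on $\overline H$.

\subsection{Mass transportation inequality}

The next result is \cite[Theorem 2.1]{MN}. It is a variant of the transport proofs of the Sobolev and trace inequalities in \cite{CENV,Nazaret}.

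\begin{theorem}[Maggi \& Neumayer]\label{thm:MN}
Let $f\in\W$ and $g\in L^{p^*}(H)$ be nonnegative, with $\|f\|_{L^{p^*}(H)}=\|g\|_{L^{p^*}(H)}=1$ and $\int_H|x|^{p'}g^{p^*}dx<\infty$. Then, for every $s\in\R$,
\[
n\int_H g^{p^\sharp}dx\le p^\sharp\,\|\nabla f\|_{L^p(H)}\Big(\int_H g^{p^*}|x-se_1|^{p'}dx\Big)^{1/p'}+s\int_{\partial H}f^{p^\sharp}d\Hn .
\]
\end{theorem}

Notice that the trace of $f$ is unconstrained. We will take $g=U_T$ and $s$ as in \eqref{eq:UT}. Setting $z=x-se_1$ and
\[
\Phi=\Phi_H(T),\qquad N=n\int_HU_T^{p^\sharp}\,dx,\qquad Y=\Big(\int_HU_T^{p^*}|z|^{p'}dx\Big)^{1/p'},
\]
we check that $Y<\infty$ and that equality holds for $f=U_T$, that is,
\begin{equation}\label{eq:equality}
N=p^\sharp\,\Phi\, Y+s\,T^{p^\sharp}.
\end{equation}
Differentiating \eqref{eq:UT} gives $-\nabla U_T=b\,U_T^{p^*/p}|z|^{p'-2}z$ for a constant $b>0$. Hence $\Phi^p=b^pY^{p'}$, so $Y$ is finite, and
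\[
-\int_HU_T^{p^\sharp-1}\,\nabla U_T\cdot z\,dx=b\,Y^{p'}=\Phi\, Y .
\]
Now apply the divergence theorem to $U_T^{p^\sharp}z$ on $H\cap \{|x|<R\}$. On $\partial H$ we have $z\cdot(-e_1)=s$, while the flux through the hemisphere is $O(R^{n-(n-1)p'})$, which tends to zero because $p<n$. Letting $R\to\infty$ gives \eqref{eq:equality}.

\section{Proof of Theorem~\ref{thm:concave}}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Define
\[
\gamma=\frac{p\,\Phi^{p-1}}{p^\sharp Y},\qquad \lambda=(p-1)\Phi^p,\qquad \sigma=\gamma s,\qquad c=\gamma N .
\]
Then $\gamma$, $\lambda$ and $c$ are positive. Multiplying \eqref{eq:equality} by $\gamma$ gives
\begin{equation}\label{eq:c}
c=\Phi^p+\lambda+\sigma T^{p^\sharp},
\end{equation}
which proves \eqref{eq:sharp}. Inequality \eqref{eq:concave} is trivial for $u=0$. Otherwise, apply Theorem~\ref{thm:MN} with $f=|u|/M(u)^{1/p^*}$ and $g=U_T$, and multiply by $\gamma M(u)^{1-1/n}$ to get
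\[
c\,M(u)^{1-1/n}\le p\,E(u)^{1/p}\big(\Phi^pM(u)\big)^{1/p'}+\sigma B(u).
\]
By Young's inequality, the right-hand side is at most $E(u)+(p-1)\Phi^pM(u)+\sigma B(u)=F(u)$.
\end{proof}

\begin{remark}\label{rem:binding}
Although we will not need it, the binding inequality \cite[Theorem 1.3]{Neu} is an immediate consequence. Let $m_1,m_2>0$ and $t_1,t_2\ge0$ with $m_1^{p^*}+m_2^{p^*}=1$ and $t_1^{p^\sharp}+t_2^{p^\sharp}=T^{p^\sharp}$. Apply \eqref{eq:concave} to $m_iu$, take the infimum over $u\in\A_{t_i/m_i}$, sum over $i$, and subtract \eqref{eq:c}. Since $p^\sharp<p^*$, this gives
\[
m_1^p\,\Phi_H(t_1/m_1)^p+m_2^p\,\Phi_H(t_2/m_2)^p-\Phi_H(T)^p\ \ge\ c\,\big(m_1^{p^\sharp}+m_2^{p^\sharp}-1\big)>0 .
\]
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

We first prove the two lemmas described in the introduction. Let $Q=(1,2)^n\subset H$ and
\[
[u]=\sup_{x\in\partial H,\ r>0}\Big|\int_Qu_{x,r}\,dy\Big| .
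\]
This is a seminorm, and $[u]\le\|u\|_{L^{p^*}(H)}$ by H\"older's inequality, as $Q$ has measure one.

\begin{lemma}[Refined trace inequality]\label{lem:refined}
There is $C=C(n,p)$ such that $B(u)\le C\,[u]^{p^\sharp-p}E(u)$ for all $u\in\W$.
\end{lemma}

\begin{proof}
Both sides are continuous on $\W$, so we may assume $u\in C^1_c(\overline H)$. For $x\in\partial H$ set
\[
G(x)=\int_Q\int_0^\infty|\nabla u(x+ty)|^p\,dt\,dy .
\]
For fixed $y\in Q$, the map $(t,x)\mapsto x+ty$ is a bijection from $(0,\infty)\times\partial H$ to $H$ with Jacobian $y_1\ge1$. Thus $\int_{\partial H}G\,d\Hn\le E(u)$.

Fix $K>[u]$. Average the identity $u(x)=u(x+ry)-\int_0^r\nabla u(x+ty)\cdot y\,dt$ over $y\in Q$. By H\"older's inequality and $|y|\le2\sqrt n$,
\[
|u(x)|\le K\,r^{-(n-p)/p}+2\sqrt n\;r^{1/p'}\,G(x)^{1/p}\qquad\text{for all }x\in\partial H,\ r>0 .
\]
If $u(x)\neq0$, choose $r$ so that the first term on the right equals $|u(x)|/2$. Then
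\[
|u(x)|^p\le(4\sqrt n)^p\,r^{p-1}G(x)=(4\sqrt n)^p\Big(\frac{2K}{|u(x)|}\Big)^{p^\sharp-p}G(x).
\]
So $|u|^{p^\sharp}\le CK^{p^\sharp-p}G$ everywhere on $\partial H$. Integrate and let $K\downarrow[u]$.
\end{proof}

\begin{lemma}[Splitting by truncation]\label{lem:split}
Let $\{u_k\}$ be bounded in $\W$ and converge to $u\in\W$ a.e.\ in $H$ and $\Hn$-a.e.\ on $\partial H$. Set
\[
v_k=\min\{|u_k|,2|u|\},\qquad w_k=(|u_k|-2|u|)_+ .
\]
Then $M(v_k)\to M(u)$, and $J(u_k)=J(v_k)+J(w_k)+o(1)$ for each $J\in\{E,M,B\}$.
\end{lemma}

\begin{proof}
Passing to absolute values, we may assume $u_k,u\ge0$. Since $v_k\to u$ a.e.\ and $0\le v_k\le2u$, dominated convergence gives $M(v_k)\to M(u)$.

Let $\chi_k$ be the characteristic function of $\{u_k>2u\}$. Then
\begin{align*}
v_k&=(1-\chi_k)u_k+2\chi_ku, & w_k&=\chi_ku_k-2\chi_ku &&\text{in $H$ and on $\partial H$},\\
\nabla v_k&=(1-\chi_k)\nabla u_k+2\chi_k\nabla u, & \nabla w_k&=\chi_k\nabla u_k-2\chi_k\nabla u &&\text{in $H$}.
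\end{align*}
On $\{u>0\}$ we have $\chi_k\to0$ a.e., both in $H$ and on $\partial H$. On $\{u=0\}$ we have $\chi_k u=0$ and, a.e.\ in $H$, $\chi_k\nabla u=0$. By dominated convergence, $\chi_ku\to0$ in $L^{p^*}(H)$ and in $L^{p^\sharp}(\partial H)$, and $\chi_k\nabla u\to0$ in $L^p(H)$. As $\{u_k\}$ is bounded, the triangle inequality gives
\[
E(v_k)=\int_H(1-\chi_k)|\nabla u_k|^p\,dx+o(1),\qquad E(w_k)=\int_H\chi_k|\nabla u_k|^p\,dx+o(1).
\]
Adding these proves the claim for $E$. The same argument applies to $M$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to find a subsequence along which $d_T(u_k)\to0$, since the hypothesis passes to every subsequence.

{\it Step 1: A nonzero limit.} The energies $E(u_k)$ are bounded and $B(u_k)=T^{p^\sharp}>0$, so Lemma~\ref{lem:refined} gives $\inf_k[u_k]>0$. Replacing $u_k$ by a suitable $(u_k)_{x_k,r_k}$, which changes neither $\delta_T$ nor $d_T$, we may assume that
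\[
\inf_k\Big|\int_Qu_k\,dy\Big|>0 .
\]
Along a subsequence, $u_k$ converges to some $u\in\W$ weakly, a.e.\ in $H$ and $\Hn$-a.e.\ on $\partial H$. Then $\int_Qu\,dy\ne0$, and so by Fatou's lemma $\theta:=M(u)\in(0,1]$.

{\it Step 2: No mass is lost.} Take $v_k$ and $w_k$ from Lemma~\ref{lem:split}, so that $M(v_k)\to\theta$ and $M(w_k)\to1-\theta$. Using \eqref{eq:sharp}, Lemma~\ref{lem:split} and \eqref{eq:concave} in turn,
\[
c=\lim_{k\to\infty}F(u_k)=\lim_{k\to\infty}\big(F(v_k)+F(w_k)\big)\ge c\,\big(\theta^{1-1/n}+(1-\theta)^{1-1/n}\big).
\]
The right-hand side exceeds $c$ when $0<\theta<1$. Hence $\theta=1$.

{\it Step 3: Strong convergence.} Now $u_k\rightharpoonup u$ in $L^{p^*}(H)$ and the norms converge, so $u_k\to u$ in $L^{p^*}(H)$ by uniform convexity. In particular $[u_k-u]\to0$, and Lemma~\ref{lem:refined} gives $B(u_k-u)\to0$. Therefore $u\in\A_T$, and by lower semicontinuity
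\[
\Phi_H(T)^p\le E(u)\le\lim_{k\to\infty}E(u_k)=\Phi_H(T)^p .
\]
Thus $u\in\M_T$ and $E(u_k)\to E(u)$. Uniform convexity of $L^p(H;\R^n)$ gives $\nabla u_k\to\nabla u$ strongly, and so $d_T(u_k)\le\|\nabla(u_k-u)\|_{L^p(H)}\to0$.
\end{proof}

\end{document}
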